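\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\area{\operatorname{area}}
\def\logarea{\operatorname{logarea}}
\def\dens{\operatorname{dens}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Julia sets of positive measure by length and area]
{Julia sets of positive measure by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aspenberg and Bergweiler proved that a function in the Eremenko--Lyubich
class has escaping set and Julia set of positive measure if its growth is
close to the least permitted by the Denjoy--Carleman--Ahlfors theorem. We give
a short proof of their result, under the sharp form of the growth
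condition. One application of the Cauchy--Schwarz inequality takes the
place of their refinement of Tsuji's estimate, and no covering lemma is
needed.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function with iterates $f^n$. Its Julia
set $J(f)$ is the complement of the largest open set on which the sequence
$(f^n)$ is normal, and its escaping set $I(f)$ is the set on which this
sequence tends to $\infty$. A survey is given in~\cite{BR}.

The study of the area of these sets goes back to McMullen~\cite{McM}, who
found it to be positive for the functions $\sin(\alpha z+\beta)$ with
$\alpha\neq0$. These belong to the class $B$ of transcendental entire
functions whose critical and finite asymptotic values form a bounded set.
By a theorem of Eremenko and Lyubich~\cite[Theorem~1]{EL},
\begin{equation}\label{IJ}
I(f)\subset J(f)\quad\text{for } f\in B.
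\end{equation}
McMullen's result has been extended to certain exponential sums~\cite{Six},
to certain functions of completely regular growth~\cite{BC}, and to
functions for which $f(z)$ and $zf'(z)/f(z)$ are large outside a set of
finite logarithmic area~\cite{Ber}. Our subject is the extension due to
Aspenberg and Bergweiler~\cite{AB}. For $f\in B$, its hypothesis involves
only the maximum modulus $M(r,f)=\max_{|z|=r}|f(z)|$ and the number $N$ of
components of
\[
A_R=\{z\in\C:|f(z)|>R\}.
\]
These are related by the Denjoy--Carleman--Ahlfors inequality
\begin{equation}\label{DCA}
\log\log M(r,f)\geq\frac N2\log r-O(1),
\end{equation}
and the hypothesis is that equality nearly holds here.

The error allowed in~\cite{AB} is described as follows. For $0<\beta<1/e$,
let $\xi$ be the real repelling fixed point of $x\mapsto e^{\beta x}$ and
$\mu>1$ its multiplier. The solution of Schr\"oder's equation
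$\Phi(e^{\beta x})=\mu\Phi(x)$ with $\Phi(\xi)=0$ and $\Phi'(\xi)=1$ is
positive and increasing on $(\xi,\infty)$, and one puts
$\varepsilon=1/\Phi$. Define $e_0=0$ and $e_{k+1}=\exp e_k$. Since
$\Phi(e^x)\geq\Phi(e^{\beta x})=\mu\Phi(x)$, comparison with a geometric
series gives
\begin{equation}\label{sum}
\sum_{k\geq k_0}\varepsilon(e_k)<\infty\quad\text{for some } k_0.
\end{equation}
Thus \cite[Theorem~1.1]{AB} is the case $\varepsilon=1/\Phi$ of the next
statement.

\begin{theorem}\label{thm1}
Let $\varepsilon(r)$ be defined, positive and non-increasing for large $r$,
and assume~\eqref{sum}. If $f\in B$, if there is an $R>0$ for which $A_R$
has $N$ components, and if
\begin{equation}\label{growth}
\log\log M(r,f)\leq\left(\frac N2+\varepsilon(r)\right)\log r
\end{equation}
for all large $r$, then both $I(f)$ and $J(f)$ are of positive Lebesgue
measure.
\end{theorem}

Condition~\eqref{sum} was isolated by Cui~\cite{Cui}. He observed that it
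suffices for the method of~\cite{AB}, and showed by examples with $N=1$
that it is essentially sharp.

The main difficulty is to show that $|f|$ is very large on most of the
plane. Aspenberg and Bergweiler do this for the set where
$\log|f(z)|\geq|z|^\beta$. As $\log|f(z)|-|z|^\beta$ is not subharmonic,
they have to rework the differential inequality behind an estimate of
Tsuji. We compare $\log|f|$ with a \emph{constant} $t$ instead, and choose
$t$ afresh at each scale. The set where $\log|f|>t$ consists of conformal
images of a half-plane, so its size can be estimated from the lengths of
the images of rays. We write $\logarea X$ for the integral of $|z|^{-2}$
over $X$ with respect to area.

\begin{theorem}\label{thm2}
If $f\in B$ and $A_R$ has $N$ components for some $R>0$, then there exists
$t_1>1$ such that
\[
\logarea\{z:1<|z|<r,\ \log|f(z)|>t\}
\geq\frac{\pi N(\log r-14\log t)^2}{\log\log M(r,f)+\log2}
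\]
whenever $t\geq t_1$ and $r>t^{14}$.
\end{theorem}

The left side is at most $2\pi\log r$, so for fixed $t$ we
recover~\eqref{DCA}. We shall take $\log t=2\sqrt{\log r}$. This is small
enough to have little effect on the right side, and large enough to make
orbits grow like the sequence $(e_k)$.

The length--area method is classical~\cite[Chapter~4]{Ahl}, and it
underlies Ahlfors' proof of~\eqref{DCA}. In the form of Ahlfors' distortion
theorem it was applied to the Hausdorff dimension of Julia sets by
Bara\'nski~\cite{Bar} and Schubert~\cite{Sch}. What matters in
Theorem~\ref{thm2} is the explicit dependence on $t$.

In deducing Theorem~\ref{thm1} we keep the plan of~\cite{AB}, which is to
pull back a density estimate on large squares in logarithmic coordinates.
But we take the squares from a fixed partition, as in~\cite{McM}, and sum
over the time of first entry into an exceptional set, as in~\cite{Ber}.
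This removes the Besicovitch covering lemma and the induction on densities
used in~\cite{AB}. Besides~\eqref{IJ}, we rely only on the logarithmic
change of variable and on textbook function theory.

Section~\ref{sec2} contains the proof of Theorem~\ref{thm2} and
section~\ref{sec3} that of Theorem~\ref{thm1}. The example in
section~\ref{sec4} shows that the constant $\pi N$ in Theorem~\ref{thm2} is
best possible.

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

Let $B(a,\rho)$ be the open disk with center $a$ and radius $\rho$. We use
Koebe's one quarter and distortion theorems~\cite[section~1.3]{Pom} in the
following form.

\begin{lemma}\label{koebe}
There is an absolute constant $K\geq1$ such that every univalent function
$g$ on a disk $B(a,\rho)$ has these properties:
\begin{itemize}
\item[(i)] the image of $g$ contains $B(g(a),\frac14\rho|g'(a)|)$;
\item[(ii)] $|g'(u)|^2\leq K|g'(v)|^2$ if $|u-a|,|v-a|\leq\rho/\sqrt2$.
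\end{itemize}
\end{lemma}

The function $f$ is unbounded on each component $U$ of $A_R$. Otherwise
$\log|f/R|$, extended by $0$ outside $U$, would be a bounded non-constant
subharmonic function in $\C$. Hence $A_R$ still has at least $N$ components
if $R$ is increased. We take $R>|f(0)|$ so large that all critical and
finite asymptotic values lie in $B(0,R/2)$, and put
\[
W=\exp^{-1}(A_R),\qquad H=\{w:\re w>\log R\}.
\]
The logarithmic change of variable~\cite[section~2]{EL} provides a
holomorphic function $F:W\to H$ with $\exp F(z)=f(e^z)$. Each component of
$W$ is mapped conformally onto $H$ by $F$, and conformally onto a component
of $A_R$ by $\exp$. By an \emph{inverse branch} we mean the inverse
$\phi:H\to W$ of the restriction of $F$ to a component of $W$.

Since $\exp$ is injective on $\phi(H)$, a disk in $\phi(H)$ has radius at
most $\pi$. Lemma~\ref{koebe}(i) thus gives the Eremenko--Lyubich estimate
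$|\phi'(w)|\leq4\pi/(\re w-\log R)$. As $4\pi<13$, there exists
$t_0>\max\{13,\log R\}$ such that all inverse branches satisfy
\begin{equation}\label{der}
|\phi'(w)|\leq\frac{13}{\re w}\leq1\quad\text{for }\re w\geq t_0.
\end{equation}

Choose $N$ inverse branches for which the sets $\exp\phi(H)$ are distinct
components of $A_R$, and let $\phi$ be one of them. We
integrate~\eqref{der} from $t_0$ to $t$ and then to $t+e^{i\theta}$, where
$|\theta|<\pi/2$. This yields
\begin{equation}\label{start}
\re\phi(t+e^{i\theta})\leq\re\phi(t_0)+13\log t+1\leq14\log t
\quad\text{for }t\geq t_1,
\end{equation}
with some $t_1\geq t_0$ which we may take to be the same for the $N$
branches.

Now let $t\geq t_1$ and $r>t^{14}$, and write
\[
a=14\log t,\qquad x=\log r,\qquad m=\log M(r,f).
\]
Since $\re w=\log|f(e^{\phi(w)})|$, the maximum principle shows that
\begin{equation}\label{end}
\re\phi(w)\leq x\quad\text{implies}\quad\re w\leq m.
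\end{equation}
In particular $m>1$, by~\eqref{start}. For $|\theta|<\pi/2$, consider the
curve
\[
s\mapsto\phi(t+se^{i\theta}),\qquad 1\leq s\leq m/\cos\theta.
\]
It starts in $\{\re z\leq a\}$ by~\eqref{start} and ends in $\{\re z>x\}$
by~\eqref{end}. So if $L_\theta$ is the set of parameters $s$ for which it
lies in the strip $\{a<\re z<x\}$, then
\[
x-a\leq\int_{L_\theta}|\phi'(t+se^{i\theta})|\,ds.
\]
Put $\Omega=\{t+se^{i\theta}:|\theta|<\pi/2,\ s\in L_\theta\}$. Integration
over $\theta$ and the Cauchy--Schwarz inequality give
\[
\begin{aligned}
\pi^2(x-a)^2
&\leq\int_{-\pi/2}^{\pi/2}\int_{L_\theta}
|\phi'(t+se^{i\theta})|^2s\,ds\,d\theta
\cdot\int_{-\pi/2}^{\pi/2}\int_1^{m/\cos\theta}\frac{ds}{s}\,d\theta\\
&=\area\phi(\Omega)\cdot\pi\log(2m),
\end{aligned}
\]
because $\int_{-\pi/2}^{\pi/2}\log\cos\theta\,d\theta=-\pi\log2$. Hence
\[
\logarea(\exp\phi(\Omega))=\area\phi(\Omega)
\geq\frac{\pi(x-a)^2}{\log(2m)}.
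\]
The $N$ sets $\exp\phi(\Omega)$ obtained in this way are disjoint, and on
each of them we have $1<|z|<r$ and $\log|f(z)|>t$. Adding the $N$
inequalities completes the proof.\qed

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We keep $R$, $W$, $H$, $F$ and $t_0$ from section~\ref{sec2}. The set to be
avoided by the orbits of $F$ is
\[
S=\left\{z:\re z>0,\
\log|f(e^z)|\leq\exp\left(2\sqrt{\re z}\right)\right\}.
\]
We partition the half-plane $\{\re z\geq1\}$ into the squares
\[
\{z:\ell\leq\re z<2\ell,\ j\ell\leq\im z<(j+1)\ell\},
\qquad \ell=1,2,4,8,\dots,\quad j\in\Z,
\]
and denote this family by $\mathcal Q$. We also write
\[
\dens(X,Q)=\frac{\area(X\cap Q)}{\area Q}
\qquad\text{and}\qquad
\delta(x)=\varepsilon(x)+\frac1{\sqrt x}.
\]

\begin{lemma}\label{density}
There is a constant $C$ such that $\dens(S,Q)\leq C\delta(\re w)$ whenever
$w\in Q\in\mathcal Q$ and $\re w$ is sufficiently large.
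\end{lemma}

\begin{proof}
Let $Q$ have side $\ell$ and put $x=2\ell$. We apply Theorem~\ref{thm2}
with $r=e^x$ and $t=\exp(2\sqrt x)$. A point $z\in S$ with $\re z<x$
satisfies $\log|f(e^z)|\leq t$. In view of~\eqref{growth}, the area of $S$
in any rectangle $(0,x)\times[y,y+2\pi)$ is therefore at most
\[
2\pi x-\frac{\pi N(x-28\sqrt x)^2}{(N/2+\varepsilon(e^x))x+\log2}
\leq2\pi x\left(1-\frac{(1-28/\sqrt x)^2}{1+2\varepsilon(x)+2/x}\right)
=O(x\delta(x)).
\]
As $\ell$ such rectangles cover $Q$, we obtain $\dens(S,Q)=O(\delta(x))$.
Finally, $\delta(x)\leq\delta(\re w)$ since $\re w<x$.
\end{proof}

Let $p$ be so large that $e_p^2\geq8t_0$ and that Lemma~\ref{density}
applies for $\re w\geq e_p^2$. Fix a square $P\in\mathcal Q$ contained in
$\{\re z\geq e_p^2\}$. Its side is then at least $8t_0>104$.

If $k\geq p$, $\re z\geq e_k^2$ and $z\notin S$, then
$\log|f(e^z)|>e_{k+1}^2>\log R$, so that $z\in W$ and
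$\re F(z)>e_{k+1}^2$. For $z\in P$, the points $z_n=F^n(z)$ are thus
defined and satisfy
\begin{equation}\label{orbit}
\re z_n\geq e_{p+n}^2
\end{equation}
up to and including the first time $n\geq0$, if there is one, at which
$z_n\in S$. Let $S_n$ be the set of $z\in P$ for which this first time
is~$n$. We claim that
\begin{equation}\label{loss}
\dens(S_n,P)\leq4KC\delta(e_{p+n}^2).
\end{equation}
For $n=0$ this follows from Lemma~\ref{density}, so we fix $n\geq1$.

Given $z\in S_n$, let $Q\in\mathcal Q$ be the square containing $z_n$, let
$\ell$ be its side, and let $D$ be the open disk of radius $\ell$ about its
center. For $1\leq k\leq n$, let $\phi_k$ be the inverse branch with
$\phi_k(z_k)=z_{k-1}$. We pull $D$ back along the orbit in the usual way;
compare~\cite{AB,Bar}. On $D$ we have $\re w>\ell/2\geq t_0$, so
$|\phi_n'|\leq26/\ell$ by~\eqref{der}, and hence
$\phi_n(D)\subset B(z_{n-1},52)$. For $1\leq k<n$ the disk $B(z_k,52)$ lies
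in $\{\re w\geq t_0\}$ by~\eqref{orbit}, so $\phi_k$ maps it into
$B(z_{k-1},52)$, again by~\eqref{der}. Therefore
\[
\psi=\phi_1\circ\dots\circ\phi_n:D\to B(z,52)
\]
is well defined and univalent, and $z\in\psi(Q\cap S)$.
Lemma~\ref{koebe}(ii), Lemma~\ref{density} and~\eqref{orbit} yield
\begin{equation}\label{piece}
\area\psi(Q\cap S)\leq K\dens(S,Q)\area\psi(Q)
\leq KC\delta(e_{p+n}^2)\area\psi(Q).
\end{equation}

As $z$ ranges over $S_n$, we obtain countably many pairs $(Q,\psi)$.
Distinct pairs give disjoint sets $\psi(Q)$, because any point
$\zeta\in\psi(Q)$ determines the pair: $Q$ is the square containing
$F^n(\zeta)$, and $\phi_k(H)$ is the component of $W$ containing
$F^{k-1}(\zeta)$. The sets $\psi(Q)$ lie within distance $52$ of $P$, so
their total area is at most $4\area P$. Since the sets $\psi(Q\cap S)$
cover $S_n$, summing~\eqref{piece} over all pairs proves~\eqref{loss}.

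For $T=P\setminus\bigcup_{n\geq0}S_n$ and large $p$ we now have
\begin{equation}\label{final}
\dens(T,P)\geq1-4KC\sum_{k=p}^\infty\delta(e_k^2)
\geq1-4KC\sum_{k=p}^\infty\left(\varepsilon(e_k)+\frac1{e_k}\right).
\end{equation}
By~\eqref{sum}, the right side is positive if $p$ is large enough. Then
$T$, and with it $\exp T$, has positive area. For $z\in T$,
inequality~\eqref{orbit} holds for all $n$, and so
$|f^n(e^z)|=\exp(\re z_n)\to\infty$. Together with~\eqref{IJ} this gives
$\exp T\subset I(f)\subset J(f)$, and the theorem is proved.\qed

\begin{remark}
The right side of~\eqref{final} tends to $1$ as $p\to\infty$. Since
$\exp^{-1}(I(f))$ is $2\pi i$-periodic, the non-escaping points in the
annulus $e^\ell\leq|z|<e^{2\ell}$ have logarithmic area $o(\ell)$ as
$\ell=2^k\to\infty$. Summing over $k$, we find that under the hypotheses of
Theorem~\ref{thm1}
\[
\logarea\{z\in I(f):1<|z|<r\}\sim2\pi\log r\quad\text{as }r\to\infty.
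\]
\end{remark}

\section{An example}\label{sec4}

The function $f(z)=\exp(z^N)$ belongs to $B$, and $A_1$ consists of $N$
sectors of opening $\pi/N$. The left side of the inequality in
Theorem~\ref{thm2} is thus at most $\pi\log r$. Since
$\log\log M(r,f)=N\log r$, the right side is $\pi\log r-O(1)$ as
$r\to\infty$ with $t$ fixed. So the two sides differ by a bounded amount,
and $\pi N$ cannot be replaced by a larger constant.

\end{document}
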